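\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\def\B{\mathcal B}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\R{\mathbb R}
\def\h{\mathfrak h}
\def\HL{{\mathcal H_\Lambda}}
\def\HR{{\mathcal H_\R}}
\def\Hp{{\mathcal H_p}}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\Pv{\mathrm{P.v.}}
\def\bW{\mathbf W}
\def\bS{\mathbf S}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{A time-dependent proof of the wave operator formula\\ for the Friedrichs-Faddeev model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short time-dependent proof of the Isozaki-Richard formula for the wave operators of the Friedrichs-Faddeev model. H\"older continuity of the kernel with an exponent larger than $1/2$ suffices for the compactness of the remainder, even in the presence of embedded eigenvalues. The scattering matrix is shown to be continuous under the same hypothesis.
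\end{abstract}

\section{Introduction}

For many quantum systems the scattering operator determines the wave operators up to a compact error. To be specific, consider a pair $(H_0,H)$ of self-adjoint operators for which the limits
\[
W_\pm:=\operatorname*{s-lim}_{t\to\pm\infty}\e^{itH}\e^{-itH_0}
\]
exist, and set $S:=W_+^*W_-$. The relation in question reads
\begin{equation}\label{formula}
W_-=1+\varphi(D)(S-1)+K,
\end{equation}
with $\varphi(D)$ an explicit function of a self-adjoint operator which does not depend on the perturbation, and with $K$ compact. Kellendonk and Richard introduced it in order to read Levinson's theorem as an index theorem \cite{KR}. Versions of it are now known for rank one perturbations \cite{RT1}, for lattice operators \cite{BSB} and for Schr\"odinger operators \cite{AR,I,RT2}. These works rely on stationary expressions for $W_\pm$.

For the Friedrichs-Faddeev model, formula \eqref{formula} is due to Isozaki and Richard \cite{IR}, and we know of no other proof. They start from the analysis of the operator $V-V(H-z)^{-1}V$ in spaces of H\"older continuous functions \cite[Sec.~4.1]{Y}, where $V=H-H_0$, and obtain the compactness of $K$ in two cases. In the first one the kernel of $V$ is H\"older continuous with an exponent larger than $1/2$, and $H$ has no eigenvalue in the spectrum of $H_0$ \cite[Prop.~4]{IR}. In the second one such eigenvalues are allowed, but a derivative of the kernel has to satisfy that H\"older condition and to vanish at the thresholds \cite[Prop.~9]{IR}. This case requires a regularity result for the eigenfunctions and the inversion of a Fredholm operator at each embedded eigenvalue.

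The aim of this note is to treat both cases by one elementary argument, which needs neither the spectral assumption nor the derivative. An algebraic identity reduces the compactness of $K$ to that of $W_+-1$ on outgoing states and of $W_--1$ on incoming states. On these states Cook's integral converges uniformly, by Plancherel's theorem and the Cauchy-Schwarz inequality. No resolvent appears, and nothing has to be known about the spectrum of $H$. The pointwise estimates on the kernel of $K$ and on the eigenfunctions, which serve as tools in \cite{IR}, are thus bypassed, and we do not reprove them.

We close with some references and with the plan. The model goes back to Friedrichs \cite{Fr} and Faddeev \cite{Fa}. The compactness of $W_\pm-1$ on outgoing and incoming states is the central idea of the method of Enss \cite{E}, and the use of spectral projections of a conjugate operator for defining these states comes from Mourre \cite{M} and Perry \cite{Per}. Our Lemma \ref{decay} is a form of the classical bound for Hankel operators with H\"older continuous symbols, see \cite{Pel}. What we add is the application of these ideas to \eqref{formula}, with a mean square estimate in time which reaches all exponents larger than $1/2$. Section \ref{framework} contains the setting and the algebraic identity, Section \ref{rescaled} the main theorem, and Section \ref{compactness} the proof of compactness. Section \ref{byproducts} collects two further consequences, and is not used in the proof of the main theorem.

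\section{Framework}\label{framework}

The hypotheses are those of \cite[Sec.~2]{IR}. Fix a compact interval $\Lambda=[a,b]$ and a Hilbert space $\h$, and write $\B(\h)$ and $\K(\h)$ for the bounded and the compact operators on $\h$. Let $v:\Lambda\times\Lambda\to\K(\h)$ vanish on the boundary of $\Lambda\times\Lambda$ and satisfy $v(\lambda,\mu)=v(\mu,\lambda)^*$ together with
\begin{equation}\label{holder}
\|v(\lambda,\mu)-v(\lambda',\mu')\|\le M\big(|\lambda-\lambda'|+|\mu-\mu'|\big)^{\alpha_0}
\end{equation}
for some $M$ and some $\alpha_0\in(1/2,1]$. In $\HL:=L^2(\Lambda;\h)$ we consider the bounded self-adjoint operators
\[
[H_0f](\lambda):=\lambda f(\lambda),\qquad
[Vf](\lambda):=\int_\Lambda v(\lambda,\mu)f(\mu)\,\d\mu,\qquad H:=H_0+V.
\]
The operator $V$ is compact, because $v$ is a uniform limit of step functions with values in $\K(\h)$. The ranges of the operators $v(\lambda,\mu)$ span a separable subspace of $\h$, and the scattering is trivial on its orthogonal complement, so we may suppose that $\h$ is separable.

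The wave operators exist; this is well known, and Proposition \ref{cook} proves it again. By their definition they are isometries with $\e^{itH}W_\pm=W_\pm\e^{itH_0}$. Hence $S$ commutes with $H_0$, and acts as multiplication by a bounded function $s:\Lambda\to\B(\h)$, the scattering matrix.

Let us now define the outgoing and incoming states. In $\HR:=L^2(\R;\h)$ we denote by $\F$ the Fourier transform, $[\F g](\xi):=(2\pi)^{-1/2}\int_\R\e^{-i\xi x}g(x)\,\d x$, and by $D$ the operator $-i\,\d/\d x$. Let $J:\HR\to\HL$ be the restriction to $\Lambda$, so that $J^*$ is the extension by zero. We set
\[
P_+:=\chi_{(-\infty,0)}(D),\qquad P_-:=\chi_{(0,\infty)}(D),\qquad T_\pm:=JP_\pm J^*.
\]
The operators $T_\pm$ are self-adjoint and $T_++T_-=1$. The usual expression for the Hilbert transform gives, for $f\in C_c^\infty((a,b);\h)$,
\begin{equation}\label{hilbert}
[T_\pm f](\lambda)=\frac12f(\lambda)\pm\frac1{2\pi i}\,\Pv\!\int_\Lambda\frac{f(\mu)}{\lambda-\mu}\,\d\mu .
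\end{equation}

Consider finally the operator
\begin{equation}\label{defC}
C:=(W_+-1)T_++(W_--1)T_-.
\end{equation}
Its adjoint satisfies
\begin{equation}\label{Cstar}
1+C^*=T_+W_+^*+T_-W_-^*.
\end{equation}
Multiplying on the right by $W_-$, we get $W_-+C^*W_-=T_+S+T_-$, that is,
\begin{equation}\label{identity}
W_-=1+T_+(S-1)+K\qquad\text{with}\qquad K:=-C^*W_-.
\end{equation}
By \eqref{hilbert}, $T_+$ is the singular integral operator with kernel $(2\pi i)^{-1}(\lambda-\mu-i0)^{-1}$. The remainder in \cite[Eq.~(5)]{IR} is also equal to $W_--1-T_+(S-1)$, so it coincides with our operator $K$. It remains to write $T_+$ as an explicit function, and to show that $C$ is compact.

\section{The formula in the rescaled energy representation}\label{rescaled}

The first task amounts to the diagonalization of the finite Hilbert transform, which goes back to Koppelman and Pincus \cite{KP}. We repeat the short computation of \cite[Sec.~3]{IR}, where the rescaling is taken from \cite{BSB}. Put
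\[
h(x):=\frac{a+b\,\e^{2x}}{1+\e^{2x}}=\frac{a+b}2+\frac{b-a}2\tanh x,
\qquad [Uf](x):=\sqrt{h'(x)}\,f\big(h(x)\big).
\]
Then $U:\HL\to\HR$ is unitary, and $\widetilde S:=USU^{-1}$ is the multiplication by $s\circ h$. Since $\tanh x-\tanh y=\sinh(x-y)/(\cosh x\cosh y)$, one has
\[
\frac{\sqrt{h'(x)h'(y)}}{h(x)-h(y)}=\frac1{\sinh(x-y)}.
\]
A smooth change of variable preserves principal values, so \eqref{hilbert} becomes
\[
[UT_\pm U^{-1}g](x)=\frac12g(x)\pm\frac1{2\pi i}\,\Pv\!\int_\R\frac{g(x-y)}{\sinh y}\,\d y,
\qquad g\in C_c^\infty(\R;\h).
\]
The symbol of this convolution is given by the classical integral \cite[3.981.1]{GR}:
\[
\frac1{2\pi i}\,\Pv\!\int_\R\frac{\e^{-i\xi y}}{\sinh y}\,\d y
=-\frac1\pi\int_0^\infty\frac{\sin(\xi y)}{\sinh y}\,\d y
=-\frac12\tanh\Big(\frac\pi2\xi\Big).
\]
Therefore $UT_\pm U^{-1}=\frac12\{1\mp\tanh(\frac\pi2D)\}$. Together with \eqref{identity} this proves the equality in the following theorem. The compactness is proved in the next section.

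\begin{Theorem}\label{main}
Under the hypotheses of Section \ref{framework},
\[
U(W_--1)U^{-1}=\frac12\Big\{1-\tanh\Big(\frac\pi2D\Big)\Big\}\big(\widetilde S-1\big)+\widetilde K,
\]
and the operator $\widetilde K:=UKU^{-1}$ is compact.
\end{Theorem}

The two wave operators have the same range, see \cite[Sec.~4.2]{Y} or Proposition \ref{complete} below. Thus $S$ is unitary and $W_+=W_-S^*$. Multiplication of \eqref{identity} by $S^*$ gives $W_+=1+T_-(S^*-1)+KS^*$, or equivalently:

\begin{Corollary}
Under the same hypotheses,
\[
U(W_+-1)U^{-1}=\frac12\Big\{1+\tanh\Big(\frac\pi2D\Big)\Big\}\big(\widetilde S^*-1\big)+\widetilde K\widetilde S^*.
\]
\end{Corollary}

\section{Compactness}\label{compactness}

The Enss method usually asks for the integrability in $t$ of the norm of $V\e^{\mp itH_0}JP_\pm$. Condition \eqref{holder} only gives the decay $t^{-\alpha_0}$ for this norm, which is too slow. We gain the missing factor $t^{-1/2}$ by integrating in time before taking the supremum over the states.

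We fix a Schwartz function $\rho$ on $\R$ with $\int\rho=1$ and with $\F\rho$ supported in $[-1,1]$, and we write $\rho_\tau(y):=\tau\rho(\tau y)$.

\begin{Lemma}\label{decay}
There is a constant $c$ such that for all $\tau>0$ and $g\in\Ran P_\pm$,
\[
\int_\tau^\infty\big\|V\e^{\mp itH_0}Jg\big\|^2\,\d t\le c^2\,\tau^{-2\alpha_0}\|g\|^2.
\]
\end{Lemma}

\begin{proof}
Fix $\lambda\in\Lambda$ and let $u:\R\to\B(\h)$ be the function $v(\lambda,\cdot)$ extended by zero. Then
\[
[V\e^{\mp itH_0}Jg](\lambda)=\int_\R\e^{\mp it\mu}u(\mu)g(\mu)\,\d\mu=\sqrt{2\pi}\,[\F(ug)](\pm t).
\]
Since $u(a)=u(b)=0$, the bound $\|u(\mu)-u(\mu')\|\le M|\mu-\mu'|^{\alpha_0}$ holds on all of $\R$. The function $u_\tau:=u*\rho_\tau$ therefore satisfies
\[
\sup_{\mu\in\R}\|u(\mu)-u_\tau(\mu)\|\le M'\tau^{-\alpha_0},
\qquad M':=M\int_\R|y|^{\alpha_0}|\rho(y)|\,\d y .
\]
Now $\F u_\tau$ is supported in $[-\tau,\tau]$, and $[\F g](\pm t)=0$ for $t>0$. As $\F(u_\tau g)$ is a multiple of the convolution of these two functions, $[\F(u_\tau g)](\pm t)=0$ for $t>\tau$. For these $t$ we may thus replace $u$ by $u-u_\tau$, and Plancherel's theorem gives
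\[
\int_\tau^\infty\big\|[V\e^{\mp itH_0}Jg](\lambda)\big\|_\h^2\,\d t
\le2\pi\|(u-u_\tau)g\|^2\le2\pi M'^2\tau^{-2\alpha_0}\|g\|^2.
\]
It only remains to integrate over $\lambda\in\Lambda$.
\end{proof}

Let us set $\Omega(t):=\e^{itH}\e^{-itH_0}$ and $\beta:=\alpha_0-1/2>0$.

\begin{Proposition}\label{cook}
The wave operators exist, and there is a constant $c'$ such that
\begin{equation}\label{rate}
\big\|\big(W_\pm-\Omega(\pm\tau)\big)JP_\pm\big\|\le c'\tau^{-\beta}\qquad\text{for all }\tau>0.
\end{equation}
The operators $(W_\pm-1)JP_\pm$ are compact.
\end{Proposition}

\begin{proof}
We use Cook's formula
\[
\Omega(t)-1=i\int_0^t\e^{irH}V\e^{-irH_0}\,\d r.
\]
The integrand is norm-continuous and compact, so $\Omega(t)-1$ is compact for each $t$. For $g\in\Ran P_\pm$ and $t>\tau$, the Cauchy-Schwarz inequality and Lemma \ref{decay} yield
\begin{align*}
\big\|\big(\Omega(\pm t)-\Omega(\pm\tau)\big)Jg\big\|
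&\le\sum_{j\ge0}\int_{2^j\tau}^{2^{j+1}\tau}\big\|V\e^{\mp irH_0}Jg\big\|\,\d r\\
&\le c\sum_{j\ge0}(2^j\tau)^{1/2-\alpha_0}\|g\|=c'\tau^{-\beta}\|g\|.
\end{align*}
Hence $\Omega(\pm t)JP_\pm$ converges in norm as $t\to\infty$. For either sign, the vectors $\e^{i\sigma H_0}Jg$ with $\sigma\in\R$ and $g\in\Ran P_\pm$ are dense in $\HL$, and $\Omega(t)\e^{i\sigma H_0}=\e^{i\sigma H}\Omega(t-\sigma)$. The strong limits $W_\pm$ thus exist, and \eqref{rate} follows. Finally, $(W_\pm-1)JP_\pm$ is the norm limit of the compact operators $(\Omega(\pm\tau)-1)JP_\pm$.
\end{proof}

Since $T_\pm=JP_\pm J^*$, both terms in \eqref{defC} are compact. So is $K=-C^*W_-$, and the proof of Theorem \ref{main} is complete.

\section{Completeness and continuity of the scattering matrix}\label{byproducts}

We first recover the classical completeness result by the argument of Enss \cite{E}, so that nothing in this note depends on the stationary theory. Let $\Hp$ be the closed span of the eigenvectors of $H$. We use the RAGE theorem \cite[Thm.~XI.115]{RS}: if $f\perp\Hp$ and $B$ is compact, then $\tau^{-1}\int_0^\tau\|B\e^{\mp itH}f\|^2\,\d t\to0$ as $\tau\to\infty$.

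\begin{Proposition}\label{complete}
The space $\Hp$ has finite dimension, and $\Ran W_\pm=\Hp^\perp$.
\end{Proposition}

\begin{proof}
As $H_0$ has no eigenvalue, the intertwining relation shows that $W_\pm^*$ vanishes on $\Hp$. By \eqref{Cstar}, $\Hp$ is then contained in the finite-dimensional space $\ker(1+C^*)$. Suppose next that $f$ is orthogonal to $\Hp$ and to the closed subspace $\Ran W_+$. Then
\[
(1+C^*)\e^{-itH}f=T_-\e^{-itH_0}W_-^*f.
\]
The right-hand side tends to $0$ as $t\to+\infty$, since its norm is at most that of the restriction of $\F J^*W_-^*f$ to $(t,\infty)$. By the RAGE theorem, $C^*\e^{-itH}f\to0$ along a sequence $t\to+\infty$. Hence $\|f\|=\|\e^{-itH}f\|=0$. The case of $W_-$ is symmetric.
\end{proof}

The next statement was obtained in \cite[Prop.~10]{IR} for kernels with a H\"older continuous derivative. Its proof compares the two Hankel operators of a unitary symbol, a well-known theme for which we refer to \cite{Pel}.

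\begin{Proposition}
Under the hypotheses of Section \ref{framework}, the scattering matrix has a norm-continuous representative on $\Lambda$, and $s(a)=s(b)=1$.
\end{Proposition}

\begin{proof}
Extend $s$ by $1$ outside $\Lambda$ and set $\bW_\pm:=1+J^*(W_\pm-1)J$. These are isometries of $\HR$, and $\bS:=\bW_+^*\bW_-$ is the unitary operator of multiplication by $s$. Let $Q_t:=\chi_{(-\infty,t)}(D)$, $Q_t^\perp:=1-Q_t$, and for $t>0$
\[
p(t):=\|Q_0\bS Q_t^\perp\|,\qquad q(t):=\|Q_t^\perp\bS Q_0\|.
\]
Multiplication by $\e^{i\sigma x}$ commutes with $\bS$ and conjugates $Q_t$ into $Q_{t+\sigma}$. These norms are therefore unchanged when both indices are shifted by the same amount.

(i) By the intertwining relation, the norms of $(\bW_+-1)Q_{-\tau}$ and $(\bW_--1)Q_\tau^\perp$ are those which appear in \eqref{rate}. Since $Q_{-\tau}Q_\tau^\perp=0$, we get
\[
p(2\tau)=\|Q_{-\tau}\bW_+^*\bW_-Q_\tau^\perp\|\le2c'\tau^{-\beta}.
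\]

(ii) The operators $(\bW_\pm^*-1)P_\pm=-\bW_\pm^*(\bW_\pm-1)P_\pm$ are compact by Proposition \ref{cook}. Hence so are $P_-\bW_+^*P_+$ and $P_-\bW_-P_+$, and thus also
\[
P_-\bS P_+=P_-\bW_+^*(P_++P_-)\bW_-P_+.
\]
It follows that $q(t)\to0$ as $t\to\infty$. On the other hand, by expanding $Q_{2t}=1-Q_{2t}^\perp$ and $Q_t^\perp=1-Q_t$, and by using $Q_{2t}^\perp Q_0=Q_{3t}^\perp Q_t=0$, one finds
\[
(Q_{3t}^\perp\bS Q_{2t})\,\bS^*\,(Q_t^\perp\bS Q_0)
=Q_{3t}^\perp\bS Q_0+Q_{3t}^\perp\bS\,(Q_{2t}^\perp\bS^*Q_t)\,\bS Q_0.
\]
Therefore $q(3t)\le q(t)^2+p(t)$. For large $t$ we have $q(t)\le1/6$, so that $m(t):=t^\beta q(t)$ satisfies $m(3t)\le m(t)/2+\mathrm{Const}$. Thus $m$ is bounded and $q(t)=O(t^{-\beta})$.

(iii) Choose $\rho$ as in Section \ref{compactness}, with $\F\rho$ constant on $[-1/2,1/2]$. Then $\rho_2-\rho=\psi^++\psi^-$, where the $\psi^\pm$ are Schwartz functions with $\F\psi^\pm$ supported in $\pm[1/2,2]$. For $\lambda\in\R$ and $\tau>0$, factorize
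\[
\tau\psi^\pm\big(\tau(\lambda-\mu)\big)=\overline{\theta_\pm(\mu)}\,\phi_\pm(\mu),
\qquad \phi_\pm(\mu):=\frac{\tau^{1/2}}{\tau(\mu-\lambda)\mp i}.
\]
The $L^2$-norms of $\phi_\pm$ and $\theta_\pm$ do not depend on $\lambda$ or $\tau$, and their Fourier transforms are supported in $\mp[0,\infty)$ and in $\pm[\tau/2,2\tau]$, respectively. For unit vectors $\zeta,\eta\in\h$, we obtain
\[
\big|\big\langle\eta,[s*\rho_{2\tau}-s*\rho_\tau](\lambda)\zeta\big\rangle_\h\big|
\le\sum_\pm\big|\langle\theta_\pm\eta,\bS\,\phi_\pm\zeta\rangle\big|
\le\mathrm{Const.}\,\big(q(\tau/2)+p(\tau/2)\big).
\]
By (i) and (ii) this is $O(\tau^{-\beta})$. The norm-continuous functions $s*\rho_{2^j}$ thus converge uniformly on $\R$ as $j\to\infty$. Their limit is equal to $s$ almost everywhere, and hence to $1$ outside $(a,b)$.
\end{proof}

\end{document}
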